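\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\p}{\partial}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Vol}{Vol}

\title{A Short Proof of the Di Cerbo--Stern Bounds on the Betti Numbers of Finite Volume Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Cerbo and Stern bounded the dimension of the space of $L^2$ harmonic forms on a finite volume real- or complex-hyperbolic manifold in terms of its volume and the injectivity radius of its thick part. We give a short proof of these bounds. One argument covers the real and the complex case, with or without cusps, including the critical degree in odd dimensions. We cut each cusp at a depth equal, up to a constant, to the injectivity radius of the thick part, and we count harmonic forms on the remaining compact manifold. The argument bounds the de Rham Betti numbers at the same time.
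\end{abstract}

\tableofcontents

\section{Introduction}

A locally symmetric space with large injectivity radius has small Betti numbers, relative to its volume, outside the middle degree. For compact quotients this principle goes back to DeGeorge and Wallach \cite{DW78}, who derived it from the trace formula. Sarnak and Xue \cite{SX91} obtained sharper rates for certain congruence quotients, and Clair and Whyte \cite{CW03} showed that a spectral gap on the universal cover makes the rate exponential along regular covers of a finite complex. A very general qualitative statement, which allows cusps, is proved in \cite{ABBG}.

In \cite{DS17}, Di Cerbo and Stern obtained explicit rates from monotonicity formulas for harmonic forms, which they call Price inequalities. In \cite{DS20} they extended this method to complex-hyperbolic manifolds and to manifolds with cusps. Our purpose is to give a simpler proof of the main results of \cite{DS20}. We keep their notation.

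\begin{define}
Let $M$ be a complete Riemannian manifold, and let $\inj_x$ be its injectivity radius at $x$. For $S\subset M$, put
\[
\inj_S:=\inf_{x\in S}\inj_x,\qquad V_{min}(S):=\inf_{x\in S}\Vol(B_{\inj_x}(x)).
\]
We call a smooth form $h$ \emph{harmonic} if $dh=0$ and $d^*h=0$. We write $\cH^k(M)$ for the space of $L^2$ harmonic $k$-forms, $b_2^k(M)$ for its dimension, and $b^k(M)$ for $\dim H^k(M;\IR)$.
\end{define}

The sectional curvature of $\HH^n_\IR$ is normalized to be $-1$, and that of $\HH^n_\IC$ to lie in $[-4,-1]$. Throughout, $n\geq 2$ and $\Gamma$ is a discrete torsion free group of isometries. The first result concerns compact quotients.

\begin{theorem}\label{A}
Let $M=\Gamma\backslash\HH^n_\IC$ be a compact complex-hyperbolic manifold. For $k<n$,
\[
b^{2n-k}(M)=b^k(M)\leq c(n,k)\Vol(M)\,V_{min}(M)^{\frac{k-n}{n}}.
\]
\end{theorem}

In the next two theorems, $M$ has finite volume and is written as a disjoint union $M=M_0\cup(\cup_jC_j)$, where the $C_j$ are cusps and $\inj_{M_0}\geq\mu>0$. There may be no cusps.

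\begin{theorem}\label{B}
If $M=\Gamma\backslash\HH^n_\IC$ and $k<n$, then
\[
b_2^k(M)\leq b^k(M)\leq c(n,k,\mu)\Vol(M)\,V_{min}(M_0)^{\frac{k-n}{n}}.
\]
\end{theorem}

\begin{theorem}\label{C}
If $M=\Gamma\backslash\HH^n_\IR$ and $k<\frac{n-1}{2}$, then
\[
b_2^k(M)\leq b^k(M)\leq c(n,k,\mu)\Vol(M)\,V_{min}(M_0)^{\frac{2k+1-n}{n-1}}.
\]
In the critical degree, that is when $n=2k+1$,
\[
b_2^k(M)\leq b^k(M)\leq c(k,\mu)\frac{\Vol(M)}{1+\inj_{M_0}},
\]
and the right hand side is at most $c'(k,\mu)\Vol(M)/\ln V_{min}(M_0)$ whenever this logarithm is positive.
\end{theorem}

Taking $\mu$ to be the Margulis constant, which depends only on the dimension, gives the statements of \cite{DS20}. All three theorems are deduced in Section \ref{L2} from Theorem \ref{main}.

The difficulty in these results is that the injectivity radius tends to zero along a cusp. In \cite{DS20} it is met with Price inequalities on real and on complex cusps, followed by a peaking argument. The critical degree needs a separate and longer proof, with Fourier expansions, Bieberbach's theorem, a stopping time, and lattice point counts in balls that do not embed.

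We use none of these. Let $R=\inj_{M_0}$, and cut all cusps at depth slightly less than $R$. The topology does not change, and no collapsed region remains. A point at depth $s$ is the center of an embedded ball of radius about $R-s$ in the truncated manifold. Therefore the pointwise bound for harmonic forms at depth $s$ is worse than the bound on $M_0$ by a factor that depends only on $s$. This factor grows more slowly than the cross sections of the cusp shrink, and one integration finishes the proof.

The tools are not new. The closest earlier argument we know is in \cite{DS19}, where Margulis tubes are removed from a closed manifold and harmonic forms with boundary conditions are estimated on the complement. Truncated hyperbolic cusps were studied by L\"uck and Schick \cite{LS99} in connection with $L^2$-torsion. Our estimate on balls combines the integral formula of Donnelly and Xavier \cite{DX84}, the averaging over the complex structure used in \cite{DS20}, and Agmon's method of weights \cite{Agm82}. The inequality $b_2^k\leq b^k$ is part of the work of Zucker \cite{Zuc82} and Mazzeo and Phillips \cite{MP90}, and we include its short proof. What we add is the choice of the truncation depth, and the observation that with this choice an estimate on balls suffices in every case.

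Beyond basic Riemannian and K\"ahler geometry, we quote two textbook facts: local elliptic regularity and the Hodge theorem, both for manifolds with boundary. They are stated as Theorems \ref{elliptic} and \ref{hodge}. The Margulis lemma is used once, because Theorem \ref{A} allows an arbitrarily small injectivity radius. We do not revisit the arithmetic applications in \cite{DS20}.

\section{The Geometry of Geodesic Balls and Cusps}\label{geometry}

Let $\HH$ be $\HH^n_\IR$ or $\HH^n_\IC$. For $k=0$ the theorems only say that $V_{min}(M_0)\leq c\Vol(M)$, which is clear. We therefore fix $k$ in the following range, and define $Q$ and $a$ by
\[
\begin{array}{llll}
\HH=\HH^n_\IR:\quad & 1\leq k\leq\frac{n-1}{2},\quad & Q:=n-1,\quad & a:=\frac{n-1}{2}-k;\\[4pt]
\HH=\HH^n_\IC: & 1\leq k\leq n-1, & Q:=2n, & a:=n-k.
\end{array}
\]
Thus $0\leq 2a=Q-2k<Q$, and $a=0$ only in the critical degree. For $t\geq0$ put
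\[
F(t):=\begin{cases}e^{2at}&\text{if }a>0,\\ 1+t&\text{if }a=0.\end{cases}
\]
In both cases $F$ is increasing and
\begin{equation}\label{submult}
F(t+t')\leq F(t)F(t').
\end{equation}
The letter $c$ denotes positive constants that depend only on $n$, $k$ and, when they are present, $\mu$ and $\epsilon$.

\subsection{Geodesic Balls}

Fix $o\in\HH$, let $r$ be the distance to $o$, and write $B_t:=B_t(o)$. In the complex case let $J$ be the complex structure. The principal curvatures of the sphere of radius $r$ equal $\coth r$, except that in the complex case the direction $J\p_r$ has principal curvature $\coth r+\tanh r$. In particular,
\begin{equation}\label{ballvolume}
\Vol(B_t)\leq c\,e^{Qt}.
\end{equation}
Consider the smooth vector field
\[
X:=\nabla\ln\cosh r=\tanh r\,\p_r,\qquad |X|\leq1.
\]
By the same formulas, the symmetric endomorphism $\nabla X$ has eigenvalues
\begin{equation}\label{eigen}
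\begin{cases}
1-\tanh^2r&\text{on }\p_r,\\
1+\tanh^2r&\text{on }J\p_r\text{, in the complex case},\\
1&\text{on the remaining directions}.
\end{cases}
\end{equation}

\subsection{Cusps}

Let $M=\Gamma\backslash\HH=M_0\cup(\cup_jC_j)$ be as in the introduction. There are finitely many cusps, and $\overline{M_0}$ is compact. Each $C_j$ is a quotient of a horoball, and is isometric to $[0,\infty)\times N_j$, with $N_j$ closed, equipped with a metric
\begin{equation}\label{cuspmetric}
ds^2+g_s,\qquad g_s=e^{-2s}g'+e^{-4s}g''.
\end{equation}
Here $s$ lifts to a Busemann function, and $g'$, $g''$ are metrics on complementary subbundles of $TN_j$. The second subbundle is zero in the real case and has rank one in the complex case. Hence the Riemannian measure of $g_s$ is $e^{-Qs}$ times that of $g_0$.

Extend $s$ by zero over $M_0$. Since $2a<Q$,
\begin{equation}\label{moment}
\int_MF(s)\,dv=\Vol(M_0)+\Vol(\cup_jC_j)\int_0^\infty F(s)\,Qe^{-Qs}ds\leq c\Vol(M).
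\end{equation}
The function $s$ is the distance to $M_0$. The function $\inj_x=\frac12\min_{\gamma\neq1}d(\tilde x,\gamma\tilde x)$, where $\tilde x$ is a lift of $x$, is $1$-Lipschitz. Consequently
\begin{equation}\label{lipschitz}
\inj_x\geq\inj_{M_0}-s(x).
\end{equation}

\section{Harmonic Forms on Geodesic Balls}\label{balls}

The goal of this section is to bound a harmonic form at the center of a ball by its $L^2$ norm. At a fixed scale this is done by the following standard result, in which $i_\nu$ denotes contraction with the unit normal.

\begin{theorem}[Local elliptic estimate]\label{elliptic}
Let $U$ be a Riemannian manifold with smooth, possibly empty, boundary, and let $A\subset U$ be compact. There is a constant $c(U,A)$ such that every harmonic form $h$ on $U$ with $i_\nu h=0$ on $\p U$ satisfies
\[
\sup_A|h|^2\leq c(U,A)\int_U|h|^2dv.
\]
\end{theorem}

The set $A$ may meet $\p U$. The statement is the local Sobolev estimate for the elliptic boundary problem $\Delta h=0$, $i_\nu h=i_\nu dh=0$, followed by Sobolev embedding; see \cite[Chapter 5, Sections 9 and 11]{Tay11}. We apply it only to fixed subsets of $\HH$, so we never need to know how $c(U,A)$ depends on $U$ and $A$.

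To pass to large balls we use the next lemma. Write $D:=d+d^*$, so that $|Du|^2=|du|^2+|d^*u|^2$ for a $k$-form $u$.

\begin{lemma}\label{gaplemma}
Every compactly supported Lipschitz $k$-form $u$ on $\HH$ satisfies
\begin{equation}\label{gap}
a\|u\|_{L^2}\leq\|Du\|_{L^2}.
\end{equation}
In the real case it also satisfies
\begin{equation}\label{hardy}
\int_{\HH}\frac{|u|^2}{2\cosh^2r}\,dv\leq\int_{\HH}|u|\,|Du|\,dv.
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may take $u$ smooth. At each point let $\{e_j\}$ be an orthonormal basis of eigenvectors of $\nabla X$, with eigenvalues $\lambda_j$ and dual basis $\{e^j\}$. The two usual expressions for the Lie derivative along $X$ give
\[
d\,i_Xu+i_Xdu=\nabla_Xu+\sum_j\lambda_j\,e^j\wedge i_{e_j}u.
\]
Take the inner product with $u$ and integrate by parts. With
\[
q(u):=\frac12\Big(\sum_j\lambda_j\Big)|u|^2-\sum_j\lambda_j|i_{e_j}u|^2,
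\]
we obtain
\begin{equation}\label{DX}
\int_{\HH}q(u)\,dv=-\int_{\HH}\big(\langle i_Xu,d^*u\rangle+\langle X^\flat\wedge u,du\rangle\big)dv\leq\int_{\HH}|u|\,|Du|\,dv,
\end{equation}
because $|i_Xu|^2+|X^\flat\wedge u|^2=|X|^2|u|^2\leq|u|^2$.

We compute $q$ from \eqref{eigen} and the identity $\sum_j|i_{e_j}u|^2=k|u|^2$. In the real case,
\[
q(u)=\Big(a+\frac1{2\cosh^2r}\Big)|u|^2+\tanh^2r\,|i_{\p_r}u|^2,
\]
and \eqref{DX} gives both claims. In the complex case,
\[
q(u)=a|u|^2+\tanh^2r\,\big(|i_{\p_r}u|^2-|i_{J\p_r}u|^2\big).
\]
Let $Ju:=u(J\,\cdot,\dots,J\,\cdot)$. Then $|Ju|=|u|$ and $|i_vJu|=|i_{Jv}u|$, so $q(u)+q(Ju)=2a|u|^2$. On a K\"ahler manifold $\Delta=D^2$ preserves bidegrees, hence commutes with $J$, and so $\|DJu\|_{L^2}=\|Du\|_{L^2}$. Adding \eqref{DX} for $u$ and for $Ju$ gives $2a\|u\|_{L^2}^2\leq2\|u\|_{L^2}\|Du\|_{L^2}$.
\end{proof}

The constant in \eqref{gap} is known to be optimal: $a^2$ is the bottom of the spectrum on $k$-forms, as computed by Donnelly and by Pedon (see \cite[Section 2]{CP04}).

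\begin{proposition}\label{center}
Let $t\geq\epsilon>0$. Every harmonic $k$-form $h$ on $\overline{B_t}\subset\HH$ satisfies
\[
|h(o)|^2\leq\frac{c}{F(t)}\int_{B_t}|h|^2dv.
\]
\end{proposition}

\begin{proof}
For $t\leq2$, apply Theorem \ref{elliptic} with $U=B_\epsilon$. For $t\geq2$, by the same theorem with $U=B_1$, it suffices to bound $\int_{B_1}|h|^2dv$. We apply Lemma \ref{gaplemma} to $u=\phi h$, where $\phi$ is Lipschitz and vanishes outside $B_t$. Since $h$ is harmonic, $Du=d\phi\wedge h-i_{\nabla\phi}h$, and so $|Du|=|d\phi|\,|h|$.

If $a>0$, take $\phi=\sinh\big(a(t-\max\{r,1\})\big)$ on $B_t$. Then $d\phi=0$ on $B_1$, and $|d\phi|^2=a^2\phi^2+a^2$ on $B_t\setminus B_1$. Squaring \eqref{gap} and cancelling the common term gives
\[
\sinh^2\big(a(t-1)\big)\int_{B_1}|h|^2dv\leq\int_{B_t\setminus B_1}|h|^2dv.
\]
If $a=0$, take $\phi=t-\max\{r,1\}$ on $B_t$. Then $\phi|d\phi|\leq t-1$, and \eqref{hardy} gives
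\[
\frac{t-1}{2\cosh^21}\int_{B_1}|h|^2dv\leq\int_{B_t\setminus B_1}|h|^2dv.
\]
In both cases the factor on the left is at least $F(t)/c$ for $t\geq2$.
\end{proof}

\begin{remark}
We never assumed that $Jh$ is closed. This matters, because it need not be closed for the forms on manifolds with boundary that we consider next.
\end{remark}

\section{On the Betti Numbers of Truncated Quotients}\label{truncation}

We now count harmonic forms on a compact part of $M$, by means of the following classical theorem; see \cite[Section 2.6]{Sch95} or \cite[Chapter 5, Section 9]{Tay11}.

\begin{theorem}[Hodge theorem]\label{hodge}
Let $W$ be a compact Riemannian manifold with smooth, possibly empty, boundary. The space $\cH^k_{abs}(W)$ of harmonic $k$-forms on $W$ with $i_\nu h=0$ on $\p W$ is isomorphic to $H^k(W;\IR)$.
\end{theorem}

The non-orientable case follows from the orientable one by taking invariant forms on the double cover.

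Let $\{h_i\}$ be an $L^2$-orthonormal basis of $\cH^k_{abs}(W)$, and let $S$ be the closed unit ball of this space. For a unit vector $z\in\Lambda^kT_x^*W$ we have
\[
\sum_i\langle h_i(x),z\rangle^2=\max_{h\in S}\,\langle h(x),z\rangle^2\leq\max_{h\in S}|h(x)|^2.
\]
Summing over an orthonormal basis of $\Lambda^kT_x^*W$ and integrating gives the familiar inequality
\begin{equation}\label{count}
b^k(W)=\int_W\sum_i|h_i|^2dv\leq\binom{\dim W}{k}\int_W\max_{h\in S}|h(x)|^2\,dv_x.
\end{equation}
The following is our main estimate.

\begin{theorem}\label{main}
Let $M=\Gamma\backslash\HH=M_0\cup(\cup_jC_j)$ have finite volume, and suppose that $R:=\inj_{M_0}\geq\mu$. Then
\[
b^k(M)\leq c\,\frac{\Vol(M)}{F(R)}.
\]
\end{theorem}

\begin{proof}
Set
\[
\epsilon:=\mu/4,\qquad T:=R-2\epsilon\geq2\epsilon,\qquad W:=\{x\in M: s(x)\leq T\}.
\]
The compact manifold $W$ is a deformation retract of $M$, so $b^k(M)=b^k(W)$. Fix $h\in S$ and $x\in W$, and put $t:=T-s(x)$. We claim that
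\begin{equation}\label{claim}
|h(x)|^2\leq\frac{c}{F(t)}.
\end{equation}

Suppose first that $t\geq\epsilon$. The closed ball of radius $t$ about $x$ lies in $W$, because $s$ is $1$-Lipschitz. It is isometric to $\overline{B_t}$, because $\inj_x\geq t+2\epsilon$ by \eqref{lipschitz}. Proposition \ref{center} gives \eqref{claim}.

Suppose next that $t<\epsilon$. Then $s(x)>0$, so $x$ lies in a cusp, at distance $t$ from a point $y\in\p W$. The ball $B_{2\epsilon}(y)$ is embedded by \eqref{lipschitz}, and it lies in the same cusp because $T\geq2\epsilon$. Hence $W\cap B_{2\epsilon}(y)$ is isometric to
\[
U:=B_{2\epsilon}\setminus\mathcal B,
\]
where $\mathcal B\subset\HH$ is an open horoball whose boundary passes through $o$. The isometries fixing $o$ act transitively on such horoballs, so we may fix $\mathcal B$ once and for all. Theorem \ref{elliptic}, applied to $U$ and $A=\overline{B_\epsilon}\setminus\mathcal B$, gives $|h(x)|^2\leq c$. Since $F(t)\leq F(\epsilon)$, the claim holds in this case too.

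Now $R=t+s(x)+2\epsilon$, so $F(R)\leq c\,F(t)F(s(x))$ by \eqref{submult}. Thus \eqref{claim} gives
\[
|h(x)|^2\leq c\,\frac{F(s(x))}{F(R)}.
\]
By \eqref{count} and \eqref{moment},
\[
b^k(M)\leq\frac{c}{F(R)}\int_MF(s)\,dv\leq c\,\frac{\Vol(M)}{F(R)}.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-Betti Number Estimates}\label{L2}

It remains to compare $b_2^k$ with $b^k$, and to express Theorem \ref{main} in terms of $V_{min}$. We keep the range of degrees fixed in Section \ref{geometry}.

\begin{lemma}\label{inject}
An exact form in $\cH^k(M)$ is zero. Hence $b_2^k(M)\leq b^k(M)$.
\end{lemma}

\begin{proof}
Let $h=d\theta\in\cH^k(M)$. If $M$ is compact, then $h=0$ by integration by parts. Otherwise write $\cup_jC_j=[0,\infty)\times N$, and on this set write
\[
h=\eta(s)+ds\wedge\xi(s),
\]
where $\eta(s)$ and $\xi(s)$ are forms on $N$. Let $\theta_0$ be the pullback of $\theta$ to $\{0\}\times N$. We have $\eta(0)=d_N\theta_0$, and $dh=0$ gives $\eta'=d_N\xi$. Therefore
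\[
\beta(s):=\theta_0+\int_0^s\xi(\sigma)\,d\sigma
\]
is a primitive of $h$ on the cusps. Integrate by parts, using $h=d\theta$ on $\overline{M_0}$ and $h=d\beta$ on $[0,t]\times N$. The interior terms vanish since $d^*h=0$, and the two terms on $\{0\}\times N$ cancel. Writing $\|\cdot\|_t$ for the $L^2$ norm on $(N,g_t)$, we get
\begin{equation}\label{green}
\int_{\{s\leq t\}}|h|^2dv=\int_{\{t\}\times N}\langle\beta(t),\xi(t)\rangle\leq\|\beta(t)\|_t\,\|\xi(t)\|_t.
\end{equation}

Let $\zeta$ be a $(k-1)$-form on $N$, and let $\sigma\leq t$. By \eqref{cuspmetric}, $|\zeta|_{g_t}\leq e^{m(t-\sigma)}|\zeta|_{g_\sigma}$, where $m=k-1$ in the real case and $m=k$ in the complex case. In both cases $m\leq\frac Q2-1$. The measure scales by $e^{-Q(t-\sigma)}$, so $\|\zeta\|_t\leq e^{-(t-\sigma)}\|\zeta\|_\sigma$. It follows that
\[
\|\beta(t)\|_t\leq\|\theta_0\|_0+\int_0^te^{-(t-\sigma)}\|\xi(\sigma)\|_\sigma\,d\sigma.
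\]
Now $\int_0^\infty\|\xi(\sigma)\|_\sigma^2\,d\sigma\leq\|h\|_{L^2}^2<\infty$. Hence $\|\beta(t)\|_t$ is bounded, by the Cauchy--Schwarz inequality, and $\|\xi(t)\|_t\to0$ along some sequence $t\to\infty$. By \eqref{green}, $h=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
Let $R=\inj_{M_0}$. Lemma \ref{inject} and Theorem \ref{main} give
\[
b_2^k(M)\leq b^k(M)\leq c\Vol(M)/F(R).
\]
By \eqref{ballvolume}, $V_{min}(M_0)=\Vol(B_R)\leq c\,e^{QR}$. If $a>0$, this gives
\[
1/F(R)\leq c\,V_{min}(M_0)^{-2a/Q},
\]
and $2a/Q$ equals $\frac{n-k}{n}$ in the complex case and $\frac{n-1-2k}{n-1}$ in the real case. If $a=0$, then $F(R)=1+R$ and $\ln V_{min}(M_0)\leq c\,(1+R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The equality is Poincar\'e duality. Since $M$ is compact, the Margulis lemma \cite[Sections 8 and 10]{BGS85} takes the following form. There is $\delta=\delta(n)>0$ such that, for each $z\in\HH^n_\IC$, the elements of $\Gamma$ that move $z$ by less than $2\delta$ lie in a cyclic subgroup of $\Gamma$, generated by an isometry translating a geodesic. If $R:=\inj_M\geq\delta$, apply Theorem \ref{B} with $M_0=M$ and $\mu=\delta$.

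Suppose that $R<\delta$. The generator translates its axis by at least $2R$, so its $j$-th power moves every point by at least $2|j|R$. Hence a ball of radius $\delta$ in $\HH^n_\IC$ contains at most $1+2\delta/R\leq3\delta/R$ points of any orbit. Lifting a harmonic form $h$ to such a ball and using Theorem \ref{elliptic}, we find $|h(x)|^2\leq cR^{-1}\|h\|^2_{L^2(M)}$ for all $x\in M$. By \eqref{count}, $b^k(M)\leq cR^{-1}\Vol(M)$. This suffices, since for $R<\delta$
\[
V_{min}(M)^{\frac{n-k}{n}}\leq cR^{2(n-k)}\leq cR.\qedhere
\]
\end{proof}

\end{document}
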